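\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An exact law linking crackling noise asymmetry to effective mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf The pulses that make up crackling noise are often asymmetric in time \cite{SET}. For the Barkhausen effect, experiments and simulations have traced this to the negative effective mass that eddy currents give to a domain wall \cite{ZAP}, but a formula connecting the mass to the asymmetry at given pulse duration has been missing. Here we prove such a formula for a wall in a Brownian pinning field. It holds for any linear dynamics with exponentially relaxing response, however strong the memory or the inertia. The leading asymmetry of long pulses depends on memory and inertia only through the ratio of the effective mass $M$ to the damping constant $\beta$. In the scaling regime, pulses of duration $T$ have skewness $-(12/\sqrt5)\,M/(\beta T)$, whatever the detection threshold. We also obtain the whole antisymmetric part of the shape and its dependence on the demagnetizing field. The mass can thus be read from the noise with no adjustable constant.}

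\bigskip

The reference model of Barkhausen noise is that of Alessandro, Beatrice, Bertotti and Montorsi (ABBM) \cite{ALE}, an overdamped wall in a Brownian force field. Its average pulse is symmetric: a parabola, flattened at long durations by the demagnetizing field \cite{PAP,LDW}. Zapperi, Castellano, Colaiori and Durin \cite{ZAP} added the delay of the eddy currents and showed that it acts as a negative mass (see also Ref.~\cite{COL}). Their simulations gave positive skewness for an exponential memory and negative skewness for ordinary inertia. Their quantitative link to the mass was the position of the skewness peak, located numerically at about ten relaxation times.

The closest analytical work is by Dobrinevski, Le Doussal and Wiese \cite{DOB}. They found the generating functional of the retarded model, the mean shape at fixed \emph{size} for exponential memory, and the duration distribution for weak memory. They left aside the shape at fixed \emph{duration}, which involves the first passage of a non-Markovian signal. With ordinary inertia, velocity distributions have been studied \cite{PET}. Recently Baldassarri and Puglisi \cite{BAL}, noting how hard the model of Ref.~\cite{ZAP} is to analyse, introduced a different model with solvable asymmetric bridges. Flexible interfaces beyond mean field have a further asymmetry that is independent of duration \cite{LAU,DOB2}. That is a separate effect.

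In this Letter we solve the fixed-duration problem for long pulses. The wall has position $x$ and velocity $v=\dot x$, and obeys
\begin{equation}
M_0\dot v+\Gamma v+\int_0^\infty K(w)\,v(t-w)\,dw=F(x),\qquad F(x)=F_0-kx+W(x).
\label{eom}
\end{equation}
Here $W$ is a Brownian motion, $k\ge0$ is the demagnetizing coefficient, and the applied field is constant during an avalanche. We take $M_0>0$, or $M_0=0$ and $\Gamma>0$, and we assume $\int(1+w)|K|\,dw<\infty$. At low frequency the impedance is $\beta+i\omega M$, with
\begin{equation}
\beta=\Gamma+\int_0^\infty K(w)\,dw>0,\qquad M=M_0-\int_0^\infty wK(w)\,dw .
\label{mass}
\end{equation}
Write the velocity that follows a unit force step as $[1+r(t)]/\beta$. Our one further assumption on the dynamics is that $r$ is twice continuously differentiable for $t\ge0$, with
\begin{equation}
|r(t)|+|r'(t)|+|r''(t)|\le Ce^{-\lambda t}\qquad\mbox{for some }\lambda>0 .
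\label{relax}
\end{equation}
This covers both models simulated in Ref.~\cite{ZAP}: model A, with $M_0=0$ and $K=(\Gamma_0/\tau)e^{-w/\tau}$, and model B, with $M_0,\Gamma>0$ and $K=0$. It also covers model C, the complete eddy current kernel of Refs.~\cite{ZAP,COL}, with its infinitely many modes, together with the D\"oring mass $M_0>0$.

Avalanches are started in either of two ways.
\begin{itemize}
\item[(i)] The wall creeps at a fixed speed $v_0>0$ under the force $F_0=\beta v_0$, and enters the pinning field at $t=0$. The record ends if the wall halts.
\item[(ii)] In model A, a small step $F_0>0$ is applied to a wall at rest. The wall then never moves backwards, restarts after each halt, and passes every point before the first zero of $F$ \cite{DOB}. Our estimates are uniform as $F_0\to0$, which is the quasistatic limit.
\end{itemize}
As in an experiment, a pulse is a maximal time interval on which $v$ exceeds a threshold $v_{\rm th}>0$. All pulses that begin within a long record are counted, aftershocks included. For definiteness the record has length $T^2$ in a fixed time unit. Durations are binned with a smooth weight $g\ge0$, supported in $[1-\delta,1+\delta]$ with $\delta\le1/2$. Aligning the pulses at their midpoints, we define the average shape
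\begin{equation}
p_T(u)\propto\mathbb E\sum_{\rm pulses}g(\zeta/T)\,v(t_{\rm mid}+u)\,{\bf 1}_{|u|<\zeta/2},\qquad\int p_T\,du=1,
\label{shape}
\end{equation}
where $\zeta$ is the duration of the pulse. The skewness $\Sigma(T)$ is the third central moment of $p_T$ divided by the cube of its standard deviation.

Let $\kappa=kT/\beta$. The ABBM pulse of duration $\sigma T$, at time $\xi T$ from its midpoint, is proportional to $\theta(\xi,\sigma)$, and such pulses occur with density $\rho(\sigma)$, where
\begin{equation}
\theta=\frac{\cosh(\kappa\sigma/2)-\cosh(\kappa\xi)}{\kappa\sinh(\kappa\sigma/2)},\qquad
\rho=\frac{\kappa^2}{4\sinh^2(\kappa\sigma/2)} .
\label{theta}
\end{equation}
For $\kappa=0$ these are $\theta=\sigma/4-\xi^2/\sigma$ and $\rho=\sigma^{-2}$. We write $\langle\cdot\rangle$ for the normalized average with weight $g(\sigma)\rho\,\theta\,d\xi\,d\sigma$ on $|\xi|<\sigma/2$.

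\medskip
\noindent{\bf Theorem.} {\it Fix the left-hand side of Eq.~(\ref{eom}), the pinning strength, the threshold, the bin $g$ and $\kappa\ge0$. Let $T\to\infty$ with $k=\kappa\beta/T$. There is a time shift $d_T=o(T^{1/3})$ such that, for every smooth odd function $\psi$,}
\begin{equation}
\int\psi\Big(\frac{u-d_T}{T}\Big)\,p_T(u)\,du=\frac{M}{\beta T}\,\big\langle\psi'(\xi)\ln\theta\big\rangle+o(1/T).
\label{main}
\end{equation}
{\it For any smooth $\psi$ the left-hand side tends to $\langle\psi\rangle$. Consequently}
\begin{equation}
\Sigma(T)=-\frac{M}{\beta T}\,{\cal S}+o(1/T),\qquad
{\cal S}=3\,\frac{\langle\xi^2\rangle\langle\ln\theta\rangle-\langle\xi^2\ln\theta\rangle}{\langle\xi^2\rangle^{3/2}} .
\label{skew}
\end{equation}
{\it As the bin shrinks ($\delta\to0$), ${\cal S}$ tends to a function ${\cal S}(\kappa)$ that is strictly positive for all $\kappa\ge0$, with}
\begin{equation}
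{\cal S}(0)=\frac{12}{\sqrt5},\qquad {\cal S}(\kappa)\sim\frac{4\sqrt3\,(\pi^2-6)}{\kappa}\quad(\kappa\to\infty).
\label{values}
\end{equation}

The proof is given in the Methods section. Its starting point is that, while the force is large, the wall reaches the point $x$ at time
\begin{equation}
t(x)\simeq\mbox{const}+\int^x\Phi\big(F(y)\big)\,dy+\frac M\beta\ln F(x),
\label{idea}
\end{equation}
for an explicit function $\Phi$. The integral runs equally fast whichever way the landscape is traversed, so it produces no asymmetry. The logarithm delays the fast parts of a pulse if $M>0$ and advances them if $M<0$. The difficulty is that Eq.~(\ref{idea}) fails at the ends of a pulse and whenever the wall nearly stops. These episodes depend on the entire kernel and cannot be neglected at order $1/T$. We show that their only contribution to the odd part of the shape is the rigid shift $d_T$.

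The theorem establishes, for long pulses, the sign rule proposed in Ref.~\cite{ZAP}: negative mass gives leftward asymmetry and positive mass gives rightward asymmetry. It also fixes the functional form. For $\kappa=0$ and a narrow bin, an integration by parts in Eq.~(\ref{main}) shows that the odd correction to the parabola $6(1/4-\xi^2)$, as seen by smooth test functions, is
\begin{equation}
\frac{12M}{\beta T}\;\xi\,\Big[1+\ln\Big(\frac14-\xi^2\Big)\Big].
\end{equation}
Two materials with equal $M/\beta$ therefore have the same leading asymmetry, however different their relaxation spectra. If inertia and memory balance, so that $M=0$, the $1/T$ term vanishes.

In conclusion, the asymmetry of long pulses measures the effective mass. For durations well above the relaxation times and well below $\beta/k$,
\begin{equation}
\frac M\beta\simeq-\frac{\sqrt5}{12}\,T\,\Sigma(T),
\end{equation}
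and ${\cal S}(\kappa)$ continues this relation through the cutoff. The estimate $M/\beta\approx-2.4\,\mu$s for the ribbons of Ref.~\cite{ZAP} gives the prediction $\Sigma\approx13\,\mu{\rm s}/T$, which we have not compared with data. The theorem is asymptotic, with the bin narrowed after $T\to\infty$, and does not describe the skewness peak at short durations. Finite driving rates and interacting walls remain to be treated.

\newpage

\section*{Methods}

We choose units in which $\beta=1$ and $\mathbb E[W(x)-W(y)]^2=2|x-y|$, and we set $m=-M$. Expanding the inverse impedance at zero frequency gives $\int_0^\infty r\,dt=m$. The constants $C,c>0$ may change from line to line and do not depend on $T$.

\subsection*{Linear response of the wall}

In model A, $r=(\Gamma_0/\Gamma)e^{-t/(\Gamma\tau)}$, and in model B, $r=-e^{-t/M_0}$. Both satisfy Eq.~(\ref{relax}).

In model C the Laplace transform of the kernel is $\tilde K(s)=\sum_j\Gamma_j/(1+s\tau_j)$, with $\Gamma_j>0$, $\sum\Gamma_j<\infty$ and $0<\tau_j\le\tau$. The impedance $M_0s+\tilde K(s)$ has positive real part for ${\rm Re}\,s\ge0$, and only finitely many zeros with ${\rm Re}\,s\ge-1/(2\tau)$. It therefore has no zero in some half-plane ${\rm Re}\,s\ge-\lambda$. The function $r'$ solves $M_0r''+K*r'=0$ with $r'(0)=1/M_0$. The solution of such an equation, with integrable kernel, is integrable if its characteristic function has no zero in the closed right half-plane (Ref.~\cite{GRI}, Ch.~3). Applied with the weight $e^{\lambda t}$, this shows that $e^{\lambda t}r'$ is integrable. The equation then shows in turn that $e^{\lambda t}r''$ is integrable, that $e^{\lambda t}r'$ is bounded, and that $e^{\lambda t}r''$ is bounded. Equation~(\ref{relax}) follows.

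Let $F_t$ be the force at time $t$, including the preparation of the wall, and define
\begin{gather*}
Z_t(a)=\int_0^\infty r'(a+w)\,(F_{t-w}-F_t)\,dw,\qquad Y_t=\int_0^\infty Z_t(a)\,da,\\
\Omega_t=\int_0^\infty e^{-\lambda w}\,|F_{t-w}-F_t|\,dw .
\end{gather*}
Superposing step responses, and then differentiating, we find
\begin{equation}
v=F+Z_t(0),\qquad dZ_t(a)=r(a)\,dF+\partial_aZ_t(a)\,dt,\qquad dY=m\,dF-(v-F)\,dt.
\label{lin}
\end{equation}
Moreover $|Z_t(a)|+|\partial_aZ_t(a)|\le Ce^{-\lambda a}\Omega_t$. While $v>0$ we can use $x$ as the independent variable, and the motion is determined by the landscape already crossed.

\medskip
\noindent{\bf Lemma 1.} {\it Suppose that, up to time $t$, $v\ge0$ and $|F_s-F_{s'}|\le h(1+|x_s-x_{s'}|^{1/2})$ with $h\ge1$. Then $\Omega_t\le Ch(h+\sqrt{v_t})$.}

\noindent{\it Proof.} Put
\[
\bar v_t=\lambda\int_0^\infty e^{-\lambda w}v_{t-w}\,dw=\lambda^2\int_0^\infty e^{-\lambda w}(x_t-x_{t-w})\,dw .
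\]
The Cauchy--Schwarz inequality gives $\Omega_t\le Ch(1+\bar v_t^{1/2})$. Since $v\ge0$, we have $\bar v_{t-w}\le e^{\lambda w}\bar v_t$. Averaging the inequality $|v_{t-w}-v_t|\le C\Omega_{t-w}+C\Omega_t+|F_{t-w}-F_t|$ with weight $\lambda e^{-\lambda w}$ then gives $|\bar v_t-v_t|\le Ch(1+\bar v_t^{1/2})$. Hence $\bar v_t\le2v_t+Ch^2$. \hfill$\square$

\subsection*{Typical landscapes and the start of a pulse}

In protocol (ii), with $F_0<1$, we move the origin of $t$ and $x$ to the first moment at which $F=1$ or $x=1$. We start the record there and condition on this moment occurring. The other avalanches have size at most $1$ and contain no long pulse. In both protocols the force before $t=0$ is now bounded, and the landscape ahead is a fresh Brownian motion with drift $-k$.

Set
\[
L=T^{1/8},\qquad \ell=\ln^2T,\qquad X=e^{\ell}.
\]
We write $O^*(a)$ for a quantity bounded by $\ell^Ca$. An event is \emph{negligible} if its probability decays faster than every power of $T$. Outside a negligible event the following hold.
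\begin{itemize}
\item[(a)] $F$ reaches $-2L$ at some point $x<X$.
\item[(b)] Up to its first passage at $-2L$, $|F(x)-F(y)|\le C\ell(1+|x-y|^{1/2})$.
\item[(c)] Up to that point, $F$ never stays in $[-L,L]$ over a distance $\ell^2L^2$.
\item[(d)] Before $F$ first reaches $-\ell^3$, the set $\{F\le\ell^3\}$ has length at most $\ell^7$.
\end{itemize}
Property (a) follows from the reflection principle. For $W$, property (b) follows from Gaussian tails and a union bound over pairs of unit intervals. The drift does not spoil it, because $F\ge-2L$ then forces $k\sqrt x\le C\ell$. Properties (c) and (d) follow from the Markov property. Indeed, with probability at least $c$, $F$ leaves $[-L,L]$ within a distance $L^2$, and goes from any value in $[-\ell^3,\ell^3]$ to $-\ell^3$ within a distance $\ell^6$.

On such a landscape Lemma 1 gives, throughout the record,
\begin{equation}
|v-F|+|Y|+\Omega\le C\ell(\ell+\sqrt v).
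\label{track}
\end{equation}
Thus $F\ge-C\ell^2$ always, pulses start and end with $F\le C\ell^2$, and $F/2\le v\le2F$ whenever $F\ge\ell^3$.

To discard negligible events in averages we need a moment bound. Integrating the response gives $x(t)=\int_0^t[1+r(t-s)]F_s\,ds+O(1)$. For small $k$ this implies
\[
x(t)\le C(1+t)\Big[1+\max_{y\le x(t)}|W(y)|\Big].
\]
All moments of $x(t)/(1+t)^2$ are therefore bounded. Since $v\,dt=dx$, negligible events contribute less than any power of $1/T$ to the unnormalized average in Eq.~(\ref{shape}).

A pulse of duration at least $T/2$ covers a distance at least $v_{\rm th}T/2$, so by (c) it reaches $F=L$. We call the part of any pulse up to its first passage at $L$ a \emph{head}, provided the landscape explored so far has not violated (a)--(d). By (c), a head has length $O^*(L^2)$ and duration $A=O^*(L^2)$. Let $\nu$ be the mean number of heads, and define the probability $\mathbf P$ by
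\[
\mathbf E[\,\cdot\,]=\nu^{-1}\,\mathbb E\sum_{\rm heads}[\,\cdot\,].
\]
Heads end at stopping times. Under $\mathbf P$ the landscape after the head is thus a Brownian motion with drift $-k$, started at $L$ and independent of the head.

Each head has length at least $1$, so the number of heads has polynomially bounded moments. Negligible events therefore remain negligible under $\mathbf P$ if $\nu\ge T^{-C}$, which we now check.

In protocol (ii), $F=1$ at the new origin with probability at least $c$, uniformly in $F_0$. With probability at least $c/L$, it then reaches $L$ before $1/2$, within a distance $L^2$. The wall gets there in a time $O(L^2)$, because $\int_0^tF_s\,ds\le x(t)+1$ by Eq.~(\ref{eom}).

In protocol (i), first require $F$ to stay within $\varepsilon$ of $v_0+\varepsilon x$ until it reaches a large constant $Q_0$. This has probability at least $c$. It gives $\Omega\le C\varepsilon Q_0$, so that $v\ge v_0/2$ for small $\varepsilon$. Next, for $Q=Q_0,2Q_0,4Q_0,\dots$ up to $L$, require $F$ to go from $Q$ to $2Q$ within a distance $Q^2$, staying above $Q/2$ and obeying the modulus of Lemma 1 with $h=Q^{1/4}$. Each stage has probability at least $c$. The accumulated modulus is $h=CQ^{1/4}$, so Lemma 1 keeps $v\ge Q/4$. There are $O(\ln T)$ stages and they take a time $O(L^2)$. Hence $\nu\ge T^{-C}$.

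\subsection*{Arrival times at large force}

We cut the landscape after the head into alternating pieces. Starting from $F=L$, a \emph{loop} runs to the last visit to $L$ before the first passage at $L/2$. The following \emph{dip} runs from there down to $L/2$, and on until $F=L$ or $F=-L$. If the dip ends at $L$, a new loop begins.

By the strong Markov property and the last-exit decomposition \cite{REV}, the loops and the dips form two independent sequences of independent, identically distributed paths. A loop is a Poisson sequence of the excursions from $L$ that avoid $L/2$, stopped at an independent local time. The Brownian excursion measure is reversible, and the drift only weights an excursion of length $S$ by $e^{-k^2S/4}$. The law of a loop is therefore invariant under reversal.

\medskip
\noindent{\bf Lemma 2.} {\it Outside a negligible event, if the wall enters a loop at $x_0$, then uniformly on the loop}
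\begin{equation}
t(x)-t(x_0)=\int_{x_0}^x\Big(\frac1F+\frac m{F^2}\Big)dy-m\ln\frac{F(x)}L+O^*(L^{-1/2}).
\label{clock}
\end{equation}

\noindent{\it Proof.} We work up to the first passage at $L/2$, which is a stopping point. Dividing the last of Eqs.~(\ref{lin}) by $F$ gives $dt=dx/F-m\,dF/F+dY/F$. Since $(dF)^2=2\,dx$ and $dY\,dF=2m\,dx$, It\^o's formula gives
\[
\frac{dF}F=d\ln F+\frac{dx}{F^2},\qquad
\frac{dY}F=d\Big(\frac YF\Big)+\frac{Y\,dF}{F^2}-\frac{2Y\,dx}{F^3}+\frac{2m\,dx}{F^2}.
\]
Equation~(\ref{clock}) therefore holds exactly with the remainder
\begin{equation}
\Big[\frac YF\Big]_{x_0}^x+\int\frac{Y\,dW}{F^2}-k\int\frac{Y\,dy}{F^2}-2\int\frac{Y\,dy}{F^3}.
\label{rem}
\end{equation}
Let $I=\int dy/F^2$ and $G=\int dW/F$. Then $G-I-k\int dy/F=\ln(F/L)\ge-\ln2$. The process $e^{G/2-I/4}$ is a positive supermartingale, so $G\le I/2+\ell$ throughout, except with probability at most $e^{-\ell/2}$. Hence $I$ and $k\int dy/F$ are $O^*(1)$.

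By Eq.~(\ref{track}), $Y/F=O^*(L^{-1/2})$. This bounds the first, third and fourth terms of Eq.~(\ref{rem}). The second is a martingale with quadratic variation $O^*(1/L)$, and the exponential martingale inequality makes it $O^*(L^{-1/2})$. \hfill$\square$

\subsection*{Loss of memory when the wall slows down}

For each dip we introduce a reference wall that enters it in steady motion, $\tilde v=F=L$. We call the dip \emph{terminal} if this wall slows to $v_{\rm th}$ in it, or if the dip ends at $-L$. Let $D$ be the time the reference wall takes to reach $v_{\rm th}$ or the end of the dip, whichever comes first. We truncate $D$ at $\ell^2L^2/v_{\rm th}$, which by (c) matters only on a negligible event. Both $D$ and the property of being terminal depend on that dip alone.

\medskip
\noindent{\bf Lemma 3.} {\it Outside a negligible event, a pulse that enters a dip ends in it if and only if the dip is terminal. The time that the pulse spends in the dip is $D+O^*(L^{-1/2})$.}

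\noindent{\it Proof.} We compare the two walls at equal positions, as long as both speeds exceed $v_{\rm th}/2$. All quantities are labelled by the time $s$ of the true wall, counted from the start of the dip, so that $d\tilde t/ds=v/\tilde v$. For fixed $t$, the terms in $dF$ cancel from the differential of $Z_s(t-s)-\tilde Z_s(t-s)$, by Eq.~(\ref{lin}). Since $\tilde Z_0=0$, we obtain the pathwise identity
\[
v_t-\tilde v_t=Z_0(t)-\int_0^t\partial_a\tilde Z_s(t-s)\,\frac{v_s-\tilde v_s}{\tilde v_s}\,ds .
\]
Gronwall's inequality yields
\begin{equation}
|v_t-\tilde v_t|\le C\Omega_0\exp\Big(-\lambda t+C\int_0^t\frac{\tilde\Omega_s}{\tilde v_s}\,ds\Big),\qquad\Omega_0=O^*(L^{1/2}).
\label{gron}
\end{equation}
Equation~(\ref{track}) also holds for the reference wall. Where $F\ge\ell^3$ it gives $C\tilde\Omega/\tilde v\le\lambda/2$. Elsewhere $\tilde\Omega/\tilde v=O^*(1)$, and by (d) the time spent there is $O^*(1)$.

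During the descent from $L$ to $L/2$ we thus have $|v-\tilde v|=O^*(L^{1/2})e^{-\lambda t/2}$. By (b) the descent has length at least $cL^2/\ell^2$, so it lasts at least $cL/\ell^2$. In the rest of the dip, Eq.~(\ref{gron}) therefore gives
\[
|v-\tilde v|\le\epsilon\equiv e^{-\sqrt L}.
\]
It follows that $|t-\tilde t|\le\int|v-\tilde v|\,ds/\tilde v=O^*(L^{-1/2})$.

It remains to exclude that one wall touches the threshold while the other just misses it. Let $x_*$ be the first point at which either speed equals $v_{\rm th}$. It lies beyond the descent, so it is a stopping point, and $w(y)=W(x_*+y)-W(x_*)$ is a fresh Brownian motion. We show that this speed, now called $v$, falls to $v_{\rm th}-\epsilon$ at some $y\le\epsilon^{1/2}$. By then the other wall has reached the threshold too. We use the crude bound $|F|\le X$.

If $M_0=0$, then $v-F/\Gamma=\int_0^\infty r'(a)F_{t-a}\,da$ has Lipschitz constant at most $CX$. Hence $v-v_{\rm th}\le w(y)/\Gamma+CXy$. By the reflection principle, the probability of failure is at most $CX\epsilon^{1/4}$.

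If $M_0>0$, then $r(0)=-1$, so $\dot v=\partial_aZ_t(0)$ and $|\dot v|\le CX$. In the equation $M_0v\,dv/dx=F-\Gamma v-K*v$, the last two terms thus have Lipschitz constant at most $CX$. The right-hand side is nonpositive at $x_*$. Hence
\[
\tfrac12M_0(v^2-v_{\rm th}^2)\le\int_0^yw+CXy^2 .
\]
Integrated Brownian motion stays above $-1$ on $[0,z]$ with probability at most $Cz^{-1/4}$ \cite{SIN}. By scaling, the probability of failure is at most $C(X\epsilon^{1/4})^{1/6}$.

Both probabilities are negligible. Finally, by Eq.~(\ref{track}), both walls reach the threshold before $F$ can reach $-L$. \hfill$\square$

\subsection*{The reversible part of a pulse}

Let $N$ be the index of the first terminal dip. A dip ends at $-L$ with probability at least $1/4$, so $N$ is geometric with mean at most $4$. In particular $N\le\ell$ outside a negligible event, and Lemmas 2 and 3 hold simultaneously for all pieces of the pulse.

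We define the \emph{core} as the loops $1,\dots,N$, timed by the clock $\int(1/F+m/F^2)\,dx$ and separated by the pauses $D_1,\dots,D_{N-1}$. Let ${\cal T}$ be its duration. For $x$ in a loop, let $U(x)$ be the core time measured from the midpoint of the core. Put $B=D_N$. Two properties hold exactly.

First, the core is independent of $(A,B)$. This is because the first terminal member of an independent, identically distributed sequence is independent of its index and of its predecessors.

Second, the law of the core is unchanged if we reverse each loop, the order of the loops, and the order of the pauses. This operation preserves ${\cal T}$, $F$ and $dx$, and sends $U$ to $-U$. The dips themselves are not reversed, so the dynamics near the threshold never has to be solved.

Let $c_0=3/2-\gamma_E$, where $\gamma_E$ is Euler's constant.

\medskip
\noindent{\bf Lemma 4.} {\it We have $\mathbf P({\cal T}\ge T/4)=O(L/T)$. If $\phi(\xi,\sigma)$ is continuous and vanishes for $\sigma\notin[1/8,8]$, then for $j=0,1$}
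\begin{equation}
\mathbf E\int_{\rm loops}\phi\Big(\frac UT,\frac{\cal T}T\Big)\Big(\ln\frac FT-c_0\Big)^jdx
=LT\,\mathbf E[N]\Big\{\iint\phi\,\rho\,\theta\,(\ln\theta)^j\,d\xi\,d\sigma+o(1)\Big\}.
\label{limit}
\end{equation}

\noindent{\it Proof.} Rescale $F=Tf$ and $x=T^2y$, and put $\eta=L/(2T)$. In the time $s=\int dy/f$ the force is the ABBM diffusion $df=-\kappa f\,ds+\sqrt{2f}\,db$, with $b$ a standard Brownian motion. This is Lamperti's time change \cite{LAM}. Let $n=\lim_{f_0\to0}\mathbb P_{f_0}/f_0$ be the corresponding measure on excursions $e(y)$, whose duration is $\sigma(e)=\int dy/e$.

We first recall the ABBM law at fixed duration \cite{PAP,LDW}. Under $n$, the value $f_s>0$ has a density proportional to $\exp[-\kappa f/(1-e^{-\kappa s})]$. The probability of dying within a further time $s'$ is $\exp[-\kappa f/(e^{\kappa s'}-1)]$. Differentiating in $s'$ shows that $\sigma$ has density $\rho$. It also shows that, given $\sigma$, the value $f_s$ has density $fe^{-f/\theta}/\theta^2$, with $\xi=s-\sigma/2$ in Eq.~(\ref{theta}). The conditional means of $f$ and of $f(\ln f-c_0)$ are then $2\theta$ and $2\theta\ln\theta$. Since $dy=f\,ds$,
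\begin{equation}
n\Big[\int\phi(s-\sigma/2,\sigma)\,(\ln e-c_0)^j\,dy\Big]=2\iint\phi\,\rho\,\theta\,(\ln\theta)^j\,d\xi\,d\sigma .
\label{abbm}
\end{equation}

A rescaled loop has the law of $\eta+e$ between the first and last passages of $e$ at $\eta$, under $n$ conditioned on $\max e\ge\eta$. The conditioning event has measure $(1+o(1))/\eta$. For each fixed $e$, the loop clock converges to $\int dy/e$ as $T\to\infty$, because the term $m/F^2$ changes it by a relative amount at most $2|m|/L$. The rescaled duration of the loop is at most $(1+o(1))\sigma(e)$. A loop therefore lasts longer than $aT$ with probability $O(\eta)$, for any fixed $a>0$. The pauses total $N\,O^*(L^2)$, so the first assertion follows.

Now consider the contribution of loop $i$, for given $N\ge i$. The other loops are independent of it, and together with the pauses they last $o(T)$ in probability. On the support of $\phi$, loop $i$ ends before $s=16$.

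The excursions with $\sigma(e)\ge1/32$ have finite $n$-measure. On this set the rescaled integral over loop $i$ converges in measure to the integral inside the bracket in Eq.~(\ref{abbm}). It is bounded by $C(1+\max_{s\le16}f_s^2)$, where $f$ starts from $2\eta$. Doob's inequality gives $\mathbb E\max_{s\le16}f_s^4\le C\eta$. The integrals are thus bounded in $L^2(n)$, and their means converge.

An excursion with $\sigma(e)<1/32$ contributes only if the rest of the core lasts at least $T/16$, an independent event of probability $O(\eta)$. The mean of its own integral is at most $C\,\mathbb E\int_0^{16}f_s(1+|\ln f_s|){\bf 1}_{f_s\ge\eta}\,ds=O(\eta|\ln\eta|)$. These excursions therefore contribute $o(\eta)$.

Each loop thus contributes $T^2\eta$ times Eq.~(\ref{abbm}), up to $o(T^2\eta)$. Summing over $i\le N$, with the geometric tail of $N$, proves Eq.~(\ref{limit}). \hfill$\square$

\medskip
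The bound by $C(1+\max f^2)$ also shows that these integrals over the core have polynomially bounded moments. Negligible events can be dropped from them as well.

\subsection*{Expansion of the pulse shape}

Let $u(x)$ be the time at which the true wall passes $x$, measured from the midpoint of its pulse. Since $v\,dt=dx$, the left-hand side of Eq.~(\ref{main}) equals $J[\psi]/J[1]$ up to negligible terms, where
\[
J[\psi]=\mathbf E\Big[g(\zeta/T)\int_{\rm pulse}\psi\Big(\frac{u(x)-d_T}T\Big)dx\Big].
\]
The logarithm in Eq.~(\ref{clock}) vanishes at both ends of every loop. Adding up Lemmas 2 and 3, we find for $x$ in a loop
\begin{align*}
\zeta&={\cal T}+A+B+O^*(L^{-1/2}),\\
u(x)&=U(x)+\tfrac12(A-B)-m\ln(F/L)+O^*(L^{-1/2}).
\end{align*}
We choose
\[
d_T=\tfrac12\mathbf E[A-B]-m\ln(T/L)-mc_0=O^*(T^{1/4}).
\]
Then
\[
u(x)-d_T=U(x)+\Delta-m\,[\ln(F/T)-c_0]+O^*(L^{-1/2}),
\]
where $\Delta=\frac12(A-B)-\frac12\mathbf E[A-B]$ has mean zero and is independent of the core.

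We expand $g$ and $\psi$ to first order about ${\cal T}/T$ and $U/T$. The quantities $A$, $B$ and $\Delta$ are $O^*(L^2)$, and $\ln(F/T)=O^*(1)$. The remainder is therefore $O^*(L^{-1/2}/T+L^4/T^2)$, and it vanishes unless $T/4\le{\cal T}\le4T$. By Lemma 4 it contributes $O^*(L^{1/2}+L^5/T)=o(L)$ to $J$. The head and the dips have total length $O^*(L^2)$, so they contribute $O^*(L^3/T)=o(L)$. The term in $\Delta$ averages to zero. What remains is
\begin{align}
J[\psi]={}&\mathbf E\int_{\rm loops}\Big[g\Big(\frac{\cal T}T\Big)+\frac{\mathbf E[A+B]}T\,g'\Big(\frac{\cal T}T\Big)\Big]\psi\Big(\frac UT\Big)dx\nonumber\\
&-\frac mT\,\mathbf E\int_{\rm loops}g\Big(\frac{\cal T}T\Big)\psi'\Big(\frac UT\Big)\Big(\ln\frac FT-c_0\Big)dx+o(L).
\label{J}
\end{align}
By Lemma 4, $J[1]$ is of order $LT$, and $J[\psi]/J[1]\to\langle\psi\rangle$ for every smooth $\psi$. If $\psi$ is odd, the first line of Eq.~(\ref{J}) is exactly zero by reversal of the core. Lemma 4 with $j=1$ then gives
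\[
\frac{J[\psi]}{J[1]}=-\frac mT\,\langle\psi'\ln\theta\rangle+o(1/T),
\]
which is Eq.~(\ref{main}).

\subsection*{Evaluation of the skewness}

Let $\mu_j$ be the moments of $(u-d_T)/T$ under $p_T$. We have shown that
\[
\mu_1=-\frac mT\langle\ln\theta\rangle+o(1/T),\qquad
\mu_2=\langle\xi^2\rangle+o(1),\qquad
\mu_3=-\frac{3m}T\langle\xi^2\ln\theta\rangle+o(1/T).
\]
The skewness is unaffected by the shift and the rescaling, so it equals $(\mu_3-3\mu_1\mu_2+2\mu_1^3)/(\mu_2-\mu_1^2)^{3/2}$. This gives Eq.~(\ref{skew}).

As $\delta\to0$ the averages converge to those at $\sigma=1$. There $\ln\theta$ is a strictly decreasing function of $\xi^2$. Its covariance with $\xi^2$ is thus strictly negative, and ${\cal S}(\kappa)>0$.

For $\kappa=0$ the weight is $6\theta$, with $\theta=1/4-\xi^2$. Beta integrals give $\langle\theta\rangle=1/5$, $\langle\xi^2\rangle=1/20$, $\langle\ln\theta\rangle=-5/3$ and $\langle\theta\ln\theta\rangle=-47/150$. Hence
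\[
{\cal S}(0)=3\cdot20^{3/2}\,\big[\langle\theta\ln\theta\rangle-\langle\theta\rangle\langle\ln\theta\rangle\big]=\frac{3\cdot20^{3/2}}{50}=\frac{12}{\sqrt5}.
\]

For large $\kappa$, $\kappa\theta\to1-e^{-z}$ at fixed $z=\kappa(1/2-|\xi|)$, and $\langle\xi^2\rangle\to1/12$. The covariance of $\xi^2$ and $\ln(\kappa\theta)$ then comes from the two edges, and is asymptotic to
\[
\frac2\kappa\Big(\frac14-\frac1{12}\Big)\int_0^\infty(1-e^{-z})\ln(1-e^{-z})\,dz=-\frac{\pi^2-6}{18\kappa}.
\]
Multiplying by $-3\cdot12^{3/2}$ gives the second part of Eq.~(\ref{values}). This completes the proof of the theorem.

\end{document}
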